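\documentclass[fleqn]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{Smooth multiplexing and rigidity sequences of\\ weak mixing diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a way to run many small smooth systems inside one volume preserving diffeomorphism and to replace them a few at a time. We use it to show that smoothness places no restriction on rigidity sequences. Every rigidity sequence of an ergodic transformation of a nonatomic space is a rigidity sequence of a weak mixing $C^\infty$ diffeomorphism. The manifold may be any compact connected manifold of dimension at least $16$ with an effective circle action, for example a torus or a sphere. No growth or arithmetic condition is imposed on the sequence.
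\end{abstract}

\section{Introduction}

Let $M$ be a compact connected manifold with a smooth probability volume $\mu$, and with an effective smooth circle action $(R_t)$ preserving $\mu$. Let $\Diff$ be the Polish group of $\mu$-preserving $C^\infty$ diffeomorphisms of $M$. Let $\cA(M)$ be the closure of the set of conjugates of the maps $R_t$. Anosov and Katok \cite{AK} showed that a generic element of $\cA(M)$ is both weak mixing and rigid. The rigidity times of their examples are dictated by the construction and grow very fast. For abstract systems, Adams \cite{Ada} proved that weak mixing is compatible with every rigidity sequence of every ergodic transformation. This leaves the question of which of these sequences can occur in a smooth system. We show that all of them do.

\begin{theorem}\label{main0}
Let $\rho_n$ be a rigidity sequence for an ergodic measure preserving transformation of a nonatomic Lebesgue probability space. If $\dim M\ge16$, there is a weak mixing, volume preserving $C^\infty$ diffeomorphism of $M$ which is rigid on $\rho_n$. Such diffeomorphisms are dense in $\cA(M)$.
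\end{theorem}

The proof is constructive. Besides the theorem of Adams, it uses two standard lemmas from the Anosov--Katok method. Write $\T=\R/\Z$, $D=\dim M-1$ and $Y=(0,1)^D$.

\begin{lemma}[\cite{AK}, \cite{FSW}]\label{coords}
An invariant open subset of $M$ of full measure is diffeomorphic to $Y\times\T$, in such a way that $\mu$ is Lebesgue measure and $R_t(y,\tau)=(y,\tau+t)$.
\end{lemma}

\begin{lemma}[\cite{AK}]\label{approx}
Let $V$ be a bounded connected open set in a Euclidean space of dimension at least two. Every invertible Lebesgue measure preserving map of $V$ is a limit in measure of volume preserving $C^\infty$ diffeomorphisms of $V$ which are the identity outside a compact set.
\end{lemma}

The second lemma holds because such a map is close to a permutation of small cubes, and a transposition of adjacent cubes is close to a half turn that is cut off near their boundary.

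The new ingredient is a map which we call a \emph{tuner}. It is a $C^\infty$-small perturbation of a fixed rotation $R_\alpha$, supported in a thin tube. On most orbits in the tube, and for all time, the coordinate $\tau$ follows a rotation with a random frequency close to $\alpha$. The distribution of this frequency may be singular and need not satisfy any regularity condition. We fill $M$ with tuners whose frequencies are adapted to $\rho_n$. Then we switch them off a few at a time, spread the freed orbits over the manifold, and install finer tuners in their place. The tuners that are still running keep the system nearly rigid during each switch.

We recall the definitions. For an invertible measure preserving $T$, let $P_T$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of the eigenfunctions of $T$, constants included. Its kernel consists of the functions with continuous spectral measure. The map $T$ is \emph{weak mixing} if $P_Tf=0$ whenever $\int f\,d\mu=0$. It is \emph{rigid} on a sequence $\rho_n\to\infty$ if $\mu(T^{\rho_n}A\triangle A)\to0$ for every measurable $A$. Fix a Riemannian distance $d\le1$ on $M$, and set
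\[
a_n(T,E)=\int_E d(T^{\rho_n}p,p)\,d\mu(p),\qquad a_n(T)=a_n(T,M).
\]
Approximating indicator functions by continuous ones shows that $T\in\Diff$ is rigid on $\rho_n$ if $a_n(T)\to0$.

The systematic study of rigidity sequences began in \cite{BdJLR} and \cite{EG}. Fayad and Thouvenot \cite{FT} gave a spectral proof of the theorem of Adams for rotations, and their method was developed in \cite{BG} and \cite{BGM}. Rigidity sequences that come from no irrational rotation were constructed in \cite{FKan} and \cite{Gri}. These works produce abstract systems, and one cannot simply pass to a smooth model: a recent preprint \cite{Ope} constructs an ergodic transformation of zero entropy with no smooth volume preserving model on any compact manifold.

The closest smooth results are due to Kunde \cite{Kun}, following work of Yancey \cite{Yan} on homeomorphisms. Kunde constructs weak mixing smooth and real-analytic diffeomorphisms of $\T^2$ which are uniformly rigid on a given sequence, provided the sequence grows fast enough. Theorem \ref{main0} has no hypothesis on the sequence beyond the necessary one. On the other hand, it gives rigidity in measure only, and it says nothing about low dimensions or analytic maps. The number $16$ comes from one embedding, in Lemma \ref{embed}, and we do not claim that it is optimal.

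Several ideas are borrowed. Protecting rigidity by changing only a small part of the space at each time scale is the principle of \cite{Ada} and \cite{FT}. The conjugacy in Section \ref{spread} is of the usual Anosov--Katok type; see \cite{FK} and \cite{FS}. Writing a complicated map as a short word in tame ones, by conjugating a tiny perturbation, is familiar from the study of distortion elements \cite{CF}, \cite{Avi}.

\section{Tuner Constructions}

From now on $\rho_n$ is as in Theorem \ref{main0} and $D\ge15$. We write $\|t\|$ for the distance from $t$ to $\Z$, $\{t\}$ for the fractional part of $t$, and $|E|$ for the Lebesgue measure of $E\subset Y$.

\subsection{Initialization}

Call a finite measure $\sigma$ on $\T$ \emph{rigid} if $\int\|\rho_n\theta\|\,d\sigma(\theta)\to0$. A measure dominated by a multiple of a rigid measure is rigid. The next lemma is known; compare \cite{BGM}.

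\begin{lemma}\label{arcs}
Every open arc of $\T$ carries a continuous rigid probability measure.
\end{lemma}

\begin{proof}
By \cite{Ada}, some weak mixing transformation is rigid on $\rho_n$. The spectral measure $\sigma$ of a unit vector of mean zero is continuous and satisfies $\hat\sigma(\rho_n)\to1$, so it is rigid. Its support contains an irrational number $t$, and some positive multiple $lt$ lies in the arc. The image of $\sigma$ under multiplication by $l$ is continuous and rigid, and it gives positive mass to the arc. Restrict and normalize.
\end{proof}

Fix a dyadic rational $\alpha_0$, and put
\[
q_j=2^{2^{j^2}},\qquad \alpha=\alpha_0+\sum_{j\ge1}\frac1{q_j},\qquad s_j=\sum_{i>j}\frac{q_j}{q_i},\qquad R=R_\alpha .
\]
The numbers $\alpha$ of this form are dense. We have
\begin{equation}\label{growth}
q_{j+1}=q_j^{\,2^{2j+1}},\qquad q_j/q_{j+1}\le s_j\le 2q_j/q_{j+1}.
\end{equation}
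We only use indices $j\ge2$ for which $q_j\alpha_0\in\Z$. For these, $q_j\alpha\equiv s_j \pmod 1$.

For an open set $U\subset Y$, let $\cD(U)$ be the group of elements of $\Diff$ which are the identity outside a compact subset of $U\times\T$. Let $\cA(U)$ be the closure in $\Diff$ of $\{hRh^{-1}:h\in\cD(U)\}$. This set is invariant under conjugation by $\cD(U)$. Its elements agree with $R$ outside $U\times\T$.

The rest of this section proves the following statement. A map $S$ with these properties is a \emph{tuner} on $Q$.

\begin{proposition}\label{tuner}
Let $Q$ be an open cube with closure in $Y$, let $\epsilon>0$, and let $\cN$ be a neighborhood of $R$ in $\Diff$. There are $S\in\cN\cap\cA(Q)$, an $S$-invariant measurable set $\Sigma\subset Q\times\T$, and measurable functions $\xi,\theta:\Sigma\to\T$ such that:
\begin{enumerate}
\item $\theta\circ S=\theta$ and $\xi\circ S=\xi+\theta$ almost everywhere on $\Sigma$;
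\item the image of $\mu|_\Sigma$ under $\theta$ is continuous and rigid;
\item $\mu((Q\times\T)\setminus\Sigma)+\int_\Sigma\|\xi-\tau\|\,d\mu\le\epsilon|Q|$.
\end{enumerate}
\end{proposition}

\subsection{The Amplifier}

Let $G$ be the seven dimensional group of matrices
\[
\begin{pmatrix}
1&a_0&a_1&c\\ 0&e^{t_0}&0&b_0\\ 0&0&e^{t_1}&b_1\\ 0&0&0&1
\end{pmatrix}.
\]
Write $e_{rs}$ for the matrix units. The elements $z(c)=I+c\,e_{14}$ are central. Let $G_0$ be the subgroup $a_1=b_1=t_1=0$, and let $G_1$ be the subgroup $a_0=b_0=t_0=0$. Both contain every $z(c)$, and $G_0$ commutes with $G_1$.

The group $G$ has a cocompact lattice. Indeed, the normal subgroup $t_0=t_1=0$ is a Heisenberg group. In the coordinates $v_i=(a_i,b_i)$ and $\tilde c=c-(a_0b_0+a_1b_1)/2$, its law is
\[
(v_0,v_1,\tilde c)(v_0',v_1',\tilde c')=\Bigl(v_0+v_0',\ v_1+v_1',\ \tilde c+\tilde c'+\tfrac12\sum_i\det(v_i,v_i')\Bigr).
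\]
Conjugation by the diagonal matrices of $G$ fixes $\tilde c$ and acts on $v_i$ by $\mathrm{diag}(e^{-t_i},e^{t_i})$. Diagonalizing a hyperbolic element of $SL_2(\Z)$ gives $t_*>0$ and a lattice $\Delta\subset\R^2$ of covolume $2$ invariant under $\mathrm{diag}(e^{-t_*},e^{t_*})$. Then $\Gamma=(\Delta\times\Delta\times\Z)\rtimes(t_*\Z)^2$ is a cocompact lattice in $G$, and $z(c)\in\Gamma$ exactly when $c\in\Z$.

Let $N=G/\Gamma$. This is a closed $7$-manifold with a $G$-invariant smooth probability volume. The maps $z(c)$ define a free circle action on $N$. Choose a measurable function $x:N\to\T$ such that
\[
x(z(c)p)=x(p)+c .
\]
Let $W=(0,1)^{D-7}$.

\begin{lemma}\label{embed}
For every $\eta>0$ there are finitely many embeddings of $N\times W$ in $Q$ whose images are disjoint and have total measure at least $(1-\eta)|Q|$. Each of them carries the product volume to a constant multiple of Lebesgue measure.
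\end{lemma}

\begin{proof}
The action of $G$ parallelizes $N$. Embed $N$ in $\R^D$ by Whitney's theorem. The normal bundle is stably trivial and has rank $D-7>7$, so it is trivial. In tubular coordinates $(p,w)$, Lebesgue measure has a positive smooth density with respect to the product volume. Replace the last coordinate of $w$ by the integral of this density in that coordinate, starting from zero. The density becomes $1$.

Restricting $w$ to a small cube and rescaling gives one embedding of $N\times W$. Its image is a bounded open set with boundary of measure zero. By the Vitali covering theorem, finitely many disjoint homothetic copies of this image fill $Q$ up to measure $\eta|Q|$.
\end{proof}

Maps built over disjoint images can be glued, and the properties in Proposition \ref{tuner} are preserved. So it is enough to construct $S$ on one copy of $N\times W\times\T$, with the left side of property 3 less than any given $\epsilon$ for the normalized volume. We use coordinates $(p,w,\tau)$ on this copy.

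Fix smooth compactly supported functions $\chi,\kappa:W\to[0,1]$. We require that $\chi=1$ on a set $W'$ of measure greater than $1-\epsilon/3$, and that $\kappa=1$ on the support of $\chi$. Call a smooth function $\gamma:W\to\R$ \emph{admissible} if $\kappa=1$ wherever $\gamma\ne0$. For a smooth $\Lambda:W\times\T\to G$ which equals $I$ where $\kappa=0$, put
\[
[\Lambda](p,w,\tau)=(\Lambda(w,\tau)p,\,w,\,\tau).
\]
This map extends by the identity to an element of $\cD(Q)$. If functions $\Lambda$ converge in $C^\infty$ to a $G$-valued function, the maps $[\Lambda]$ converge in $\Diff$.

\subsection{Single Stage Construction}

For a matrix valued function let $|F|_k=\sum_{|\iota|\le k}\sup\|\partial^\iota F\|_{\mathrm{op}}/\iota!$. This norm is submultiplicative, and $|I|_k=1$. The next lemma produces an arbitrary central twist $z(\gamma)$ at a cost that is tiny even when the derivatives of $\gamma$ are very large.

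\begin{lemma}\label{stage}
Let $\gamma$ be admissible, and suppose $|\gamma|_k\le c_k\,q_{j+2}^{2k}$ for all $k$. There is a smooth $\Lambda:W\times\T\to G_{j\bmod 2}$, equal to $I$ where $\kappa=0$, such that the function
\[
E(w,\tau)=\Lambda(w,\tau+\alpha)\,z(\gamma(w))\,\Lambda(w,\tau)^{-1}
\]
and $\Lambda$ satisfy
\begin{align}
&|E-I|_k\le C\,q_j^{k+2}/q_{j+1},\label{small}\\
&|\Lambda^{\pm1}|_k\le q_{j+2}^{\,Cj^{2k+1}},\label{large}\\
&\Lambda(w,\tau)=z\bigl((1-\{q_j\tau\})\,\gamma(w)/s_j\bigr)\quad\text{if }\{q_j\tau\}\ge j^{-2}.\label{idle}
\end{align}
The constant $C$ depends only on $k$, $c_k$ and $\kappa$.
\end{lemma}

\begin{proof}
Put $r=2+(j\bmod2)$, $A=e_{1r}$, $B=e_{r4}$ and $L=e_{rr}$. Let
\[
g=\gamma/s_j,\qquad t=3j\log q_{j+2},\qquad a=e^{-t}g .
\]
Then $|g|_k\le c_kq_{j+2}^{2k+1}$. Hence $|a|_k\le c_kq_{j+2}^{2k+1-3j}\le C$. Matrix multiplication gives
\[
e^{-tL}e^{aA}e^{tL}=e^{gA},\qquad e^{gA}e^{B}e^{-gA}e^{-B}=z(g).
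\]
Define functions of $w$ by
\[
(X_1,\dots,X_8)=(-\kappa B,\ \kappa tL,\ -aA,\ -\kappa tL,\ \kappa B,\ \kappa tL,\ aA,\ -\kappa tL).
\]
We have $e^{X_8}\cdots e^{X_1}=z(g)$ at every $w$. Where $\kappa=1$, this follows from the two identities above. Elsewhere $g=a=0$, and the product collapses to $I$.

Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\beta_i(\phi)=\beta(8j^2\phi-i+1)$. For $0\le\phi\le1$ define
\[
\tilde\Lambda(w,\phi)=e^{\beta_8(\phi)X_8(w)}\cdots e^{\beta_1(\phi)X_1(w)} .
\]
This equals $I$ at $\phi=0$, and it equals $z(g)$ for $\phi\ge j^{-2}$. Extend it smoothly to all real $\phi$ by $\tilde\Lambda(w,\phi+1)=z(g)\tilde\Lambda(w,\phi)$. The eight factors move one after another, so
\[
\partial_\phi\tilde\Lambda=X\tilde\Lambda,\qquad X=\sum_i\beta_i'X_i,\qquad |X|_k\le Cj^{2k+3}\log q_{j+2}\le Cq_j ,
\]
where $X$ is extended with period $1$ in $\phi$. The function $z(-g\phi)\tilde\Lambda(w,\phi)$ also has period $1$. Let $\Lambda(w,\tau)$ be its value at $\phi=q_j\tau$. Then (\ref{idle}) holds.

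Since $q_j\alpha\equiv s_j$ and $\gamma=s_jg$, the central factors in $E$ cancel:
\[
E(w,\tau)=\tilde\Lambda(w,\phi+s_j)\,\tilde\Lambda(w,\phi)^{-1},\qquad \phi=q_j\tau .
\]
The right side is the value at $s=s_j$ of the solution of
\[
\partial_sF=X(w,\phi+s)F,\qquad F|_{s=0}=I .
\]
View this as a linear equation in the Banach algebra with norm $|\cdot|_k$ in the variables $(w,\phi)$. It gives
\[
|F-I|_k\le \exp(s_j|X|_k)-1\le Cq_j^2/q_{j+1}.
\]
The substitution $\phi=q_j\tau$ multiplies the norm by at most $q_j^k$, which proves (\ref{small}).

Finally, on $0\le\phi\le1$ we have
\[
|e^{\pm\beta_iX_i}|_k\le\exp(Cj^{2k+1}\log q_{j+2}),\qquad |z(\pm g\phi)|_k\le Cq_{j+2}^{2k+1}.
\]
Multiplying these bounds, together with the factor $q_j^k$, gives (\ref{large}).
\end{proof}

\begin{corollary}\label{twist}
If $\gamma$ is admissible, then $[z(\gamma)]R\in\cA(Q)$.
\end{corollary}

\begin{proof}
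Apply Lemma \ref{stage} to the fixed function $-\gamma$ and let $j\to\infty$. We have $[\Lambda]R[\Lambda]^{-1}=R\,[Ez(\gamma)]$. By (\ref{small}) this tends to $R[z(\gamma)]=[z(\gamma)]R$.
\end{proof}

\subsection{The Limiting Transformation}

Let $J$ be a large integer. By Lemma \ref{arcs}, there is a continuous rigid probability measure $\sigma$ on the arc $(\alpha,\alpha+q_{J+1}^{-2})$. Choose a nondecreasing function $\psi:\R\to[0,q_{J+1}^{-2}]$ such that $\alpha+\psi$ carries Lebesgue measure on $(0,1)$ to $\sigma$. We regard $\psi$ as a function of the first coordinate of $w$.

Put $\psi_{J-1}=0$. For $j\ge J$, let $\psi_j$ be the convolution of $\psi$ with a fixed smooth probability density on $[-1,1]$, rescaled by the factor $q_{j+2}^{-2}$. Since $\psi$ is monotone and takes values in $[0,1]$, we have
\[
|\psi_j|_k\le Cq_{j+2}^{2k},\qquad \|\psi_j-\psi\|_{L^1(W)}\le q_{j+2}^{-2}\qquad(j\ge J-1).
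\]
Here and below, the constants do not depend on $J$ or $\sigma$. The functions $\gamma_j=\chi(\psi_j-\psi_{j-1})$, $j\ge J$, satisfy the hypothesis of Lemma \ref{stage} with common constants $c_k$. Moreover,
\begin{equation}\label{L1}
\|\gamma_j/s_j\|_{L^1(W)}\le 2/q_{j+1}.
\end{equation}
Let $\Lambda_j$ and $E_j$ be given by that lemma. Put $\Pi_j=\Lambda_J\Lambda_{J+1}\cdots\Lambda_j$, with $\Pi_{J-1}=I$, and
\[
\Phi_j(w,\tau)=\Pi_j(w,\tau+\alpha)\,z(\chi\psi_j)\,\Pi_j(w,\tau)^{-1}.
\]
Thus $R[\Phi_j]$ is the conjugate of $[z(\chi\psi_j)]R$ by $[\Pi_j]$. It lies in $\cA(Q)$ by Corollary \ref{twist}.

\begin{lemma}\label{limit}
The functions $\Phi_j$ converge in $C^\infty$ to a $G$-valued function $\Phi$. The map $S'=R[\Phi]$ belongs to $\cA(Q)$, and $S'\to R$ in $\Diff$ as $J\to\infty$.
\end{lemma}

\begin{proof}
We have $\Phi_{J-1}=I$ and $\Phi_j=F_j\Phi_{j-1}$, where
\[
F_j(w,\tau)=\Pi_{j-1}(w,\tau+\alpha)\,E_j(w,\tau)\,\Pi_{j-1}(w,\tau+\alpha)^{-1}.
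\]
The factors $\Lambda_i$ with $i\not\equiv j\pmod2$ commute with $E_j$ and with the remaining factors. They cancel from this expression. In particular $\Lambda_{j-1}$ cancels, which is the reason for using two subgroups $G_0$ and $G_1$. The remaining factors have $i\le j-2$. By (\ref{large}), their product and its inverse have norm at most $q_j^{Cj^{2k+2}}$. So (\ref{small}) and (\ref{growth}) give
\[
|F_j-I|_k\le q_j^{2Cj^{2k+2}}\cdot Cq_j^{k+2}/q_{j+1}\le C'q_{j+1}^{-1/2}.
\]
The product of the $F_j$ therefore converges in every $C^k$ to an invertible matrix function, which takes values in $G$. It tends to $I$ as $J\to\infty$. Finally, $\cA(Q)$ is closed.
\end{proof}

Next we show that $S'$ is measurably conjugate to a twist. For almost every $\tau$, we have $\{q_j\tau\}\ge j^{-2}$ for all large $j$, by the Borel--Cantelli lemma. For almost every $w$, the series $\sum_j|\gamma_j(w)|/s_j$ converges, by (\ref{L1}). So by (\ref{idle}), the limit $\Pi=\lim\Pi_j$ exists almost everywhere. Also $\chi\psi_j\to\chi\psi$ almost everywhere. Hence
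\begin{equation}\label{cob}
\Phi(w,\tau)=\Pi(w,\tau+\alpha)\,z(\chi\psi)\,\Pi(w,\tau)^{-1}\quad\text{almost everywhere.}
\end{equation}
Outside a set of $\tau$ of measure at most $\sum_{j\ge J}j^{-2}$, formula (\ref{idle}) applies at every level. There $\Pi=z(c)$ with $|c|\le\sum_j|\gamma_j|/s_j$. Therefore
\begin{equation}\label{near}
\int\bigl\|x(\Pi(w,\tau)^{-1}p)-x(p)\bigr\|\,dp\,dw\,d\tau\le\sum_{j\ge J}\bigl(j^{-2}+2/q_{j+1}\bigr).
\end{equation}

\subsection{Reading the Frequency}

\begin{proof}[Proof of Proposition \ref{tuner}]
Choose a smooth compactly supported function $u:N\times W\to\R$ with $\int\|u(p,w)-x(p)\|\,dp\,dw<\epsilon/3$. The map
\[
h(p,w,\tau)=(p,w,\tau+u(p,w))
\]
belongs to $\cD(Q)$ and commutes with $R$. Now take $J$ so large that $S=hS'h^{-1}$ lies in $\cN$, and that the right side of (\ref{near}) is less than $\epsilon/3$. This is possible by Lemma \ref{limit}, which also gives $S\in\cA(Q)$.

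Both $h$ and $S'$ preserve $w$. Put
\[
\Sigma=N\times W'\times\T,\qquad \theta=\alpha+\psi,\qquad \xi'=\tau+x(\Pi(w,\tau)^{-1}p),\qquad \xi=\xi'\circ h^{-1}.
\]
By (\ref{cob}), we have $\xi'\circ S'=\xi'+\alpha+\chi\psi$. Since $\chi=1$ on $W'$, this gives property 1. The distribution of $\theta$ on $\Sigma$ is dominated by a multiple of $\sigma$, which gives property 2. Finally,
\[
\int\|\xi-\tau\|=\int\|\xi'-\tau\circ h\|=\int\|x(\Pi^{-1}p)-u\|<2\epsilon/3 ,
\]
and the complement of $\Sigma$ has normalized volume less than $\epsilon/3$. This gives property 3.
\end{proof}

\section{General Multiplexing Operation}

A \emph{multiplex} is given by the following data:
\begin{itemize}
\item a map $H\in\Diff$;
\item a finite family of open cubes, called \emph{channels}, with disjoint closures in $Y$;
\item a map $S_Q\in\cA(Q)$ for each channel $Q$.
\end{itemize}
Let $S\in\Diff$ equal $S_Q$ on each $Q\times\T$ and equal $R$ elsewhere. We also call $T=HSH^{-1}$ a multiplex. It belongs to $\cA(M)$. The \emph{idle set} is the complement in $Y$ of the closures of the channels. For $E\subset Y$ write $\hat E=H(E\times\T)$, so that $\mu(\hat E)=|E|$. If $E$ is a channel or the idle set, then $\hat E$ is $T$-invariant.

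The next proposition replaces some of the channels and leaves the others untouched.

\begin{proposition}\label{switch}
Let $T$ be a multiplex, and let $\cC$ be a set of its channels. Let $U$ be the complement in $Y$ of the closures of the other channels. Let $f:M\to[-1,1]$ be smooth, with mean $m$ over $\hat U$. Let $\delta>0$, and let $\cN$ be an open neighborhood of $T$. There is a multiplex $T'=H'S'H'^{-1}$ in $\cN$ with the following properties.
\begin{enumerate}
\item $H'=H$ outside $U\times\T$, and $T'=T$ outside $\hat U$.
\item The channels of $T'$ are the old channels not in $\cC$, together with new channels in $U$ of measure at most $\delta$ each. The union $V$ of the new channels satisfies $|U\setminus V|\le\delta$.
\item With $\hat V=H'(V\times\T)$, we have
\[
\limsup_{n}a_n(T',\hat V)\le\delta,\qquad \bigl\|P_{T'}\bigl((f-m)1_{\hat V}\bigr)\bigr\|_2\le\delta .
\]
\end{enumerate}
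\end{proposition}

The proof consists of three modifications, each arbitrarily small in $\Diff$. Fix $\eta>0$ with $6\sqrt\eta\le\min(\delta,1)$.

\subsection{Switching Off}

For each $Q\in\cC$, replace $S_Q$ by a nearby map $h_QRh_Q^{-1}$ with $h_Q\in\cD(Q)$. The result is a map $H_1S_1H_1^{-1}$ in $\cN$. Here $H_1=H\prod_{Q\in\cC}h_Q$, and $S_1$ equals $R$ on $U\times\T$ and $S$ elsewhere. Put $F_1=f\circ H_1$. For a function $F$ on $Y\times\T$, write $\bar F(y)=\int F(y,\tau)\,d\tau$. The mean of $\bar F_1$ over $U$ is $m$.

\subsection{Spreading the Orbits}\label{spread}

The open set $U$ is connected. Let $\vartheta:(0,1)\to U$ be an isomorphism of normalized Lebesgue measures. Apply Lemma \ref{approx} to the measure preserving map $(y,\phi)\mapsto(\vartheta(\phi),\vartheta^{-1}(y))$ of $U\times(0,1)$. It gives a compactly supported, volume preserving diffeomorphism $K=(K_1,K_2)$ of $U\times(0,1)$ such that
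\[
\int_U\Bigl|\int_0^1\bar F_1(K_1(y,\phi))\,d\phi-m\Bigr|\,dy<\eta .
\]
For $q=q_j$, define $h\in\cD(U)$ by
\[
h\Bigl(y,\frac{i+\phi}q\Bigr)=\Bigl(K_1(y,\phi),\frac{i+K_2(y,\phi)}q\Bigr),\qquad i\in\Z/q\Z,\quad 0<\phi<1 .
\]
This map commutes with $R_{1/q}$. Hence $hRh^{-1}R^{-1}=hR_{s_j/q}h^{-1}R_{-s_j/q}$. The latter is a lift of $KR_{s_j}K^{-1}R_{-s_j}$ through the covering $(y,\tau)\mapsto(y,q\tau)$, where $K$ is viewed on $U\times\T$. Its $C^k$ distance from the identity is $O(s_jq_j^k)$, which tends to zero as $j\to\infty$.

Put $H'=H_1h$ and $F=f\circ H'$. By convergence of Riemann sums, $\bar F(y)$ tends to $\int_0^1\bar F_1(K_1(y,\phi))\,d\phi$ as $j\to\infty$. So we may fix $j$ such that $H'S_1H'^{-1}\in\cN$ and
\begin{equation}\label{equi}
\int_U|\bar F-m|\,dy<\eta .
\end{equation}

\subsection{Installing New Tuners}

Choose open cubes with disjoint closures in $U$, each of measure at most $\eta$, which fill $U$ up to measure $\eta$. Take them so small that
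\[
d(H'(y,\tau),H'(y',\tau))\le\eta,\qquad |F(y,\tau)-F(y',\tau)|\le\eta
\]
whenever $y$ and $y'$ lie in the same cube. These cubes are the new channels. Fix a point $y_Q$ in each of them.

Apply Proposition \ref{tuner} to each new channel $Q$, obtaining $S_Q,\Sigma_Q,\xi,\theta$. Let $S'$ equal $S_Q$ over each new channel and $S_1$ elsewhere. Take the tuners so close to $R$ that $T'=H'S'H'^{-1}$ lies in $\cN$. Properties 1 and 2 of Proposition \ref{switch} then hold.

The maps $H'$ and $F$ are Lipschitz in $\tau$, say with constant $\ell$. Taking $\epsilon\le\eta/(1+2\ell)$ in Proposition \ref{tuner}, we obtain
\begin{equation}\label{track}
\begin{split}
\sum_Q\Bigl(\mu((Q\times\T)\setminus\Sigma_Q)&+\int_{\Sigma_Q}d\bigl(H'(p),H'(y_Q,\xi(p))\bigr)\,d\mu\\
&+\int_{\Sigma_Q}\bigl|F(p)-F(y_Q,\xi(p))\bigr|\,d\mu\Bigr)\le3\eta .
\end{split}
\end{equation}

On $\Sigma_Q$ we have $\xi\circ S'^{\rho_n}=\xi+\rho_n\theta$. Use the triangle inequality and the invariance of $\mu|_{\Sigma_Q}$ under $S'$. This gives
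\[
a_n(T',\hat V)\le6\eta+\ell\sum_Q\int_{\Sigma_Q}\|\rho_n\theta\|\,d\mu .
\]
The last sum tends to zero, because the distribution of $\theta$ is rigid. This proves the first estimate in property 3.

For an integer $l\ne0$, the spectral measure of $e^{2\pi il\xi}1_{\Sigma_Q}$ under $S'$ is the distribution of $l\theta$ on $\Sigma_Q$, which is continuous. The function $F(y_Q,\cdot)-\bar F(y_Q)$ is a uniform limit of trigonometric polynomials without constant term. Hence
\[
\varphi=\sum_Q\bigl(F(y_Q,\xi)-\bar F(y_Q)\bigr)1_{\Sigma_Q}
\]
lies in the kernel of $P_{S'}$.

The difference $(F-m)1_{V\times\T}-\varphi$ is bounded by $4$. By (\ref{equi}), we have $\sum_Q|Q|\,|\bar F(y_Q)-m|\le2\eta$. Together with (\ref{track}), this shows that the difference has $L^1$ norm at most $8\eta$. Its $L^2$ norm is therefore at most $\sqrt{32\eta}\le\delta$. Conjugating by $H'$ gives the second estimate in property 3. This proves Proposition \ref{switch}. \qed

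\section{Establishing Rigidity}

Call a multiplex \emph{$\epsilon$-fine} if its idle set has measure at most $\epsilon$, each channel has measure at most $\epsilon^2$, and $\limsup_na_n(T)\le\epsilon$. In one round of the construction, every channel is replaced.

\begin{proposition}\label{round}
Let $0<\epsilon'\le\epsilon\le1/2$. Let $T$ be an $\epsilon$-fine multiplex, and suppose $a_n(T)\le2\epsilon$ for $n\ge n_0$. Let $f:M\to[-1,1]$ be smooth with mean zero, and let $\cN$ be an open neighborhood of $T$. There is an $\epsilon'$-fine multiplex $T'\in\cN$ such that
\begin{align}
&a_n(T')\le6\epsilon\quad\text{for all }n\ge n_0,\label{rig}\\
&\|P_{T'}f\|_2^2\le9\epsilon .\label{wm}
\end{align}
\end{proposition}

We construct $T'$ and prove (\ref{rig}) in this section. Estimate (\ref{wm}) is proved in the next.

\subsection{The Key Idea}

Proposition \ref{switch} gives no information about $T^{\rho_n}$ on $\hat U$ over a long range of $n$. This range begins as late as we wish, because the perturbation is small. It also ends, because the new tuners are eventually nearly rigid. We switch one small group of channels at a time, and we start each switch after the previous range has ended. Any given time $\rho_n$ then sees at most one group in transition.

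\subsection{Grouping the Channels}

\begin{lemma}\label{groups}
The channels of $T$ can be partitioned into groups $\cC_1,\dots,\cC_r$ whose unions $U_1^0,\dots,U_r^0$ satisfy
\[
|U_i^0|\le2\epsilon,\qquad \sum_{i=1}^r\Bigl|\int_{\hat U_i^0}f\,d\mu\Bigr|\le5\epsilon .
\]
\end{lemma}

\begin{proof}
Put $c_Q=\int_{\hat Q}f\,d\mu$. Then $|c_Q|\le\epsilon^2$. Since $f$ has mean zero, $|\sum_Qc_Q|\le\epsilon$.

List the channels one at a time. Whenever possible, choose a channel for which the product of $c_Q$ and the running sum is at most zero. As long as this is possible, the running sum stays in $[-\epsilon^2,\epsilon^2]$. Once it is impossible, all the remaining $c_Q$ have the sign of the running sum. Their absolute values then add up to at most $\epsilon$.

Cut the list into consecutive groups of measure between $\epsilon$ and $2\epsilon$, allowing the last group to be smaller. Then $r\le2/\epsilon$. The part of a group that was listed in the first phase contributes at most $2\epsilon^2$. So the sum in the statement is at most $2r\epsilon^2+\epsilon\le5\epsilon$.
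\end{proof}

\subsection{Rigidity Proof}\label{rigproof}

Choose $\delta>0$ with
\[
\delta\le\epsilon'^2,\qquad (r+1)\delta\le\epsilon'/2,\qquad r\delta+\sqrt\delta\le\sqrt\epsilon/4 .
\]
Put $T_0=T$. We construct multiplexes $T_1,\dots,T_r\in\cN$ and integers $n_0<n_1<\dots<n_r$ such that $a_n(T_i)\le2\epsilon$ for $n\ge n_i$.

Obtain $T_i$ by applying Proposition \ref{switch} to $T_{i-1}$, $\cC_i$, $f$ and $\delta$. Each $a_n$ is continuous on $\Diff$, so we may require
\begin{equation}\label{early}
|a_n(T_i)-a_n(T_{i-1})|\le\epsilon/r\qquad\text{for }n<n_{i-1}.
\end{equation}
Let $\hat U_i$, $\hat V_i$ and $m_i$ be the sets and the mean in this application. Up to a null set, $\hat U_i$ consists of $\hat U_i^0$ and the image of the idle set of $T_{i-1}$. That idle set has measure at most $\epsilon$ if $i=1$, and at most $\delta$ otherwise. So $\mu(\hat U_i)\le3\epsilon$. Since $T_i=T_{i-1}$ outside the invariant set $\hat U_i$, we get
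\begin{equation}\label{late}
a_n(T_i)\le a_n(T_{i-1})+3\epsilon\le5\epsilon\qquad\text{for }n\ge n_{i-1}.
\end{equation}

Later steps of the round do not change the map on $\hat V_i$. Up to a null set, $M$ is the union of $\hat V_1,\dots,\hat V_i$, the images of the channels not yet switched, and the image of the idle set of $T_i$. On the channels not yet switched, $T_i=T$. Hence
\[
\limsup_na_n(T_i)\le i\delta+\epsilon+\delta<2\epsilon ,
\]
and we can choose $n_i$.

Put $T'=T_r$. No original channel remains, so $\limsup_na_n(T')\le(r+1)\delta\le\epsilon'$. Its channels and its idle set each have measure at most $\delta$. Thus $T'$ is $\epsilon'$-fine.

Given $n\ge n_0$, let $i\le r$ be the largest index with $n_{i-1}\le n$. By (\ref{late}), $a_n(T_i)\le5\epsilon$. By (\ref{early}), the later steps add at most $\epsilon$ in total. This proves (\ref{rig}).

\section{Weak Mixing}

\subsection{Eigenfunctions After One Round}

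We keep the notation of Section \ref{rigproof}. The sets $\hat V_i$ are disjoint and $T'$-invariant, and $T'=T_i$ on $\hat V_i$. Hence
\[
\bigl\|P_{T'}\bigl((f-m_i)1_{\hat V_i}\bigr)\bigr\|_2=\bigl\|P_{T_i}\bigl((f-m_i)1_{\hat V_i}\bigr)\bigr\|_2\le\delta .
\]
Since $|m_i|\le1$ and $\hat V_i\subset\hat U_i$, Lemma \ref{groups} gives
\[
\Bigl\|\sum_im_i1_{\hat V_i}\Bigr\|_2^2\le\sum_i|m_i|\,\mu(\hat U_i)=\sum_i\Bigl|\int_{\hat U_i}f\,d\mu\Bigr|\le5\epsilon+\epsilon+r\delta\le7\epsilon .
\]
The complement of $\bigcup_i\hat V_i$ has measure at most $\delta$. Therefore
\[
\|P_{T'}f\|_2\le r\delta+\sqrt{7\epsilon}+\sqrt\delta\le3\sqrt\epsilon .
\]
This proves (\ref{wm}) and completes the proof of Proposition \ref{round}. \qed

\subsection{A Finite Time Criterion}

The projection $P_T$ does not depend continuously on $T$. We use instead the quantity
\[
b_L(T,f)=\frac1L\sum_{l=0}^{L-1}\Bigl|\int f\circ T^l\cdot f\,d\mu\Bigr| ,
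\]
which is continuous in $T$ for each $L$ and each smooth real $f$.

\begin{lemma}\label{wiener}
We have $\limsup_Lb_L(T,f)\le\|P_Tf\|_2^2$. For every $L$, each atom of the spectral measure of $f$ has mass at most $2b_L(T,f)$.
\end{lemma}

\begin{proof}
The atomic part of the spectral measure has mass $\|P_Tf\|_2^2$. By Wiener's lemma, the continuous part contributes nothing to the limit. For the second assertion, let $t_0$ be the atom. Integrate the nonnegative function
\[
L^{-2}\Bigl|\sum_{l=0}^{L-1}e^{2\pi il(t-t_0)}\Bigr|^2
\]
against the spectral measure. This function equals $1$ at $t_0$, and expanding the square bounds its integral by $2b_L(T,f)$.
\end{proof}

\section{Smooth Slow Weak Mixing Theorem}

We now repeat the rounds indefinitely and obtain the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $\rho_n$ be a rigidity sequence for an ergodic measure preserving transformation of a nonatomic Lebesgue probability space, and let $\dim M\ge16$. Every open subset of $\Diff$ which meets $\cA(M)$ contains an element of $\cA(M)$ that is weak mixing and rigid on $\rho_n$.
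\end{theorem}

\begin{proof}
Call the open set $\cN_1$. It contains $HRH^{-1}$ for some $H\in\Diff$ and some choice of $\alpha_0$. This map is a multiplex with no channels. Put $\epsilon_i=2^{-i}$. Proposition \ref{switch}, with $\cC$ empty and $\delta=1/4$, gives an $\epsilon_1$-fine multiplex $T_1\in\cN_1$. Choose $n_1$ such that $a_n(T_1)\le2\epsilon_1$ for $n\ge n_1$.

Fix a countable family of smooth functions $M\to[-1,1]$ of mean zero whose span is dense in the mean zero part of $L^2(\mu)$. Let $f_1,f_2,\dots$ list each of them infinitely often. Fix a complete metric on $\Diff$.

Suppose that $T_i\in\cN_i$ is $\epsilon_i$-fine, and that $a_n(T_i)\le2\epsilon_i$ for $n\ge n_i$. Proposition \ref{round} gives an $\epsilon_{i+1}$-fine multiplex $T_{i+1}\in\cN_i$ with
\[
a_n(T_{i+1})\le6\epsilon_i\quad(n\ge n_i),\qquad \|P_{T_{i+1}}f_i\|_2^2\le9\epsilon_i .
\]
Choose $n_{i+1}>n_i$ such that $a_n(T_{i+1})\le2\epsilon_{i+1}$ for $n\ge n_{i+1}$. By Lemma \ref{wiener}, choose $L_i$ with $b_{L_i}(T_{i+1},f_i)<10\epsilon_i$. Then choose an open neighborhood $\cN_{i+1}$ of $T_{i+1}$, of diameter at most $\epsilon_i$ and with closure in $\cN_i$, on which
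\begin{equation}\label{open}
a_n(\,\cdot\,)<7\epsilon_i\quad(n_i\le n<n_{i+1}),\qquad b_{L_i}(\,\cdot\,,f_i)<10\epsilon_i .
\end{equation}

The maps $T_i$ converge in $\Diff$ to an element $T$ of $\cA(M)$, which lies in every $\cN_i$. By (\ref{open}), $a_n(T)\to0$. So $T$ is rigid on $\rho_n$.

By (\ref{open}) and Lemma \ref{wiener}, each atom of the spectral measure of $f_i$ under $T$ has mass at most $20\epsilon_i$. Every function of our family occurs as $f_i$ for arbitrarily large $i$, so its spectral measure is continuous. Thus $P_T$ vanishes on all functions of mean zero, and $T$ is weak mixing.
\end{proof}

Conversely, a weak mixing diffeomorphism of $M$ is itself an ergodic transformation of a nonatomic Lebesgue space. So the ergodic transformations of such spaces and the weak mixing elements of $\Diff$ have exactly the same rigidity sequences. In the corollaries below, $M$ is any manifold allowed in Theorem \ref{main}, such as $\T^{16}$ or the sphere of dimension $16$.

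\begin{corollary}
For every integer $b\ge2$, some weak mixing element of $\Diff$ is rigid on $b^n$. The same holds for every sequence $\rho_n\to\infty$ such that $\|\rho_n\omega\|\to0$ for an irrational $\omega$. This includes the Fibonacci numbers, and the continued fraction denominators of any irrational number.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the $b$-adic odometer and to the rotation by $\omega$.
\end{proof}

\begin{corollary}
Let $g:\mathbb N\to(0,\infty)$ tend to zero. Some weak mixing element of $\Diff$ has a rigidity sequence with
\[
\frac{\#\{n:\rho_n\le L\}}{L\,g(L)}\longrightarrow\infty\qquad(L\to\infty).
\]
There is also one with an increasing rigidity sequence satisfying $\rho_{n+1}/\rho_n\to1$.
\end{corollary}

\begin{proof}
Irrational rotations have rigidity sequences of both kinds \cite{Ada}.
\end{proof}

The last corollary shows that rigidity of a diffeomorphism need not come from any irrational rotation.

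\begin{corollary}
Some weak mixing element of $\Diff$ is rigid on a sequence on which no irrational rotation of the circle is rigid.
\end{corollary}

\begin{proof}
Fayad and Kanigowski \cite{FKan} construct a sequence of this kind which is a rigidity sequence for a weak mixing transformation. Apply Theorem \ref{main}.
\end{proof}

\appendix
\section{Order of the Choices}

The rotation $R$ and the numbers $q_j$ are fixed at the outset. The other parameters are chosen in the order below, and none depends on a later one.
\begin{enumerate}
\item In a round: the groups $\cC_i$, then $\delta$, then $T_1,n_1,T_2,n_2,\dots$.
\item In a switch: $\eta$, the maps $h_Q$, the diffeomorphism $K$, the index $j$, the new channels, and then the tuners.
\item In a tuner: the embeddings, the cutoffs $\chi$ and $\kappa$, the function $u$, the starting level $J$, and then the measure $\sigma$.
\end{enumerate}
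The estimates in Lemma \ref{limit} do not depend on $\sigma$. This is why no information is needed about the rate at which $\hat\sigma(\rho_n)$ tends to $1$.

\end{document}
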